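\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Acal{\mathscr{A}}
\newcommand\Bcal{\mathscr{B}}
\newcommand\Fcal{\mathscr{F}}
\newcommand\Lcal{\mathscr{L}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\fin{[\omega_1]^{<\aleph_0}}
\newcommand\rest{\restriction}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand\epsilon{\varepsilon}

\title{An L space without walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Moore's theorem that, in ZFC, there is a regular
hereditarily Lindel\"of space which is not separable.
The construction starts from any coherent sequence of injections
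$e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ and counts changes of sign on the
finite set where two of its terms disagree.
It uses no minimal walks, trace functions, or elementary submodels.
The same coloring yields Moore's theorems on the rectangular partition
relation, on bases for the uncountable spaces, and on the Tukey order.
\end{abstract}

\maketitle

\section{Introduction}

One way to understand a class of uncountable structures is to find a
\emph{basis} for it: a short list of its members, one of which embeds into
any given member.
For topological spaces,\footnote{Spaces are assumed to be regular and
Hausdorff.}
the search for such a list leads to two properties which coincide in metric
spaces, namely being hereditarily separable and being hereditarily
Lindel\"of.
Hajnal and Juh\'asz \cite{HJ} asked whether they coincide in general.
Todor\v{c}evi\'c \cite{T83} proved that the first implies the second under
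the Proper Forcing Axiom.
Moore \cite{M05,M06} then proved in ZFC that the converse is false, and with
the same method he settled three related problems.

\begin{thm}\label{Lspace}
There is an L space, that is, a hereditarily Lindel\"of space which is not
separable.
\end{thm}

\begin{thm}\label{rectangle}
Some $f:[\omega_1]^2\to\omega_1$ maps
$\{\{\alpha,\beta\}:\alpha\in A,\ \beta\in B,\ \alpha<\beta\}$ onto
$\omega_1$ for all uncountable $A,B\subseteq\omega_1$.
\end{thm}

\begin{thm}\label{basis}
Every basis for the uncountable spaces has at least $\aleph_2$ members.
\end{thm}

\begin{thm}\label{Tukey}
In the Tukey order on binary relations there is a downwards directed family,
containing an antichain of size $2^{\aleph_1}$, no member of which is below
$\aleph_0\cdot\omega_1$ or above $\fin$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem
\ref{Lspace}.
As in Moore's work, all four theorems follow from the existence of one
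coloring.
The next statement is \cite[Theorem 5.3]{M05}, with $\omega$ colors in place
of two.

\begin{thm}\label{coloring}
There is a $c:[\omega_1]^2\to\omega$ with the following property.
Let $\Acal\subseteq[\omega_1]^k$ and $\Bcal\subseteq[\omega_1]^l$ be
uncountable families of pairwise disjoint sets, and let $\pi:k\to l$ and
$\chi:k\to\omega$.
Then there are $a<b$, with $a\in\Acal$ and $b\in\Bcal$, such that
$$c\big(a(i),b(\pi(i))\big)=\chi(i)\qquad(i<k).$$
\end{thm}

Moore's coloring counts the oscillations of two coherent functions
$e_\alpha$ and $e_\beta$ on the lower trace of Todor\v{c}evi\'c's minimal
walk \cite{T87} from $\beta$ to $\alpha$.
The hard part of his proof \cite[Lemmas 4.1 and 4.2]{M05} uses elementary
submodels to lengthen the trace repeatedly, while forcing the two functions
to be equal on one new stretch and strictly ordered on the next.
In this way the count is raised by exactly one at a time.
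The later accounts and extensions known to me, such as
\cite{FV,PW18,PW24,T07}, are also based on the lower trace.

Here the oscillations are counted simply on
$\{\xi<\alpha:e_\alpha(\xi)\ne e_\beta(\xi)\}$.
The pressing down lemma lets us insert blocks of disagreement independently
of one another.
We will know nothing about the inside of a block, and will make no attempt to
control it.
What we can choose is which of its two sides goes to $e_\alpha$.
This is enough to create one extra oscillation where two blocks meet, and the
unknown contributions of the blocks themselves are then cancelled by the
pigeonhole principle.
Thus Moore's lemmas on the lower trace are bypassed rather than reproved.
In particular I do not claim that the present count takes long intervals of
values, as his does.

Several ingredients are borrowed.
Oscillation counting is Todor\v{c}evi\'c's method \cite{T87,T89}; for
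oscillations on the set where two objects differ, see also
\cite[\S2]{FV}.
Lemma \ref{tails} is a form of the standard pressing down argument for
coherent trees (compare \cite{Lip}).
The plan of fixing one $a$ and varying $b$ is Moore's, as is the use of
Kronecker's theorem, which appears in the published version \cite{M06}.
The deductions of Theorems \ref{Lspace}--\ref{Tukey} from Theorem
\ref{coloring} follow \cite{M05} and are included for completeness.
The new parts are Lemma \ref{osc} and the cancellation in the proof of
Theorem \ref{torus}.

Section \ref{coherent_section} contains two lemmas on coherent sequences, and
Section \ref{osc_section} the oscillation lemma.
Theorems \ref{coloring} and \ref{rectangle} are proved in Section
\ref{coloring_section}, Theorems \ref{Lspace} and \ref{basis} in Section
\ref{space_section}, and Theorem \ref{Tukey} in Section \ref{Tukey_section}.
Beyond Kronecker's theorem, the proof of Theorem \ref{Lspace} needs only the
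pressing down and $\Delta$-system lemmas \cite[Chapter II]{Kunen}.

Each ordinal is the set of smaller ordinals, and $k$ and $l$ denote positive
integers.
A set $a\in[\omega_1]^k$ is listed as $a(0),\dots,a(k-1)$.
The listing is increasing unless another is indicated, but no proof will
depend on its order.
I write $a<b$ for $\max a<\min b$, and $c(\alpha,\beta)$ for
$c(\{\alpha,\beta\})$ when $\alpha<\beta$.

\section{Coherent sequences}\label{coherent_section}

The starting point is the classical construction of an Aronszajn tree
(see \cite[II.5]{Kunen}).
Write $s=^*t$ if the functions $s$ and $t$ have the same domain and differ at
only finitely many points.

\begin{fact}\label{coherent}
There are injections $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ such that
$e_\alpha=^*e_\beta\rest\alpha$ whenever $\alpha<\beta$.
\end{fact}

\begin{proof}
Proceed by recursion, keeping all ranges coinfinite.
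At a successor, add an unused value.
At a limit $\delta$, let $0=\delta_0<\delta_1<\cdots$ converge to $\delta$.
Build injections $f_0\subseteq f_1\subseteq\cdots$ with
$f_n=^*e_{\delta_n}$, and distinct integers $k_n$, so that $f_n$ omits
$k_0,\dots,k_n$.
This is possible because only finitely many values of $e_{\delta_{n+1}}$ on
$[\delta_n,\delta_{n+1})$ lie in $\ran(f_n)\cup\{k_0,\dots,k_n\}$, and
infinitely many unused values are available to replace them and to serve as
$k_{n+1}$.
Put $e_\delta=\bigcup_n f_n$.
\end{proof}

Fix such a sequence for the rest of the paper.

\begin{defn}
A \emph{segment} is a function of the form $e_\beta\rest[\gamma,\delta)$,
where $\gamma\le\delta\le\beta<\omega_1$.
A \emph{tree at $\gamma$} is a set of segments with domains of the form
$[\gamma,\delta)$ which is closed under taking initial parts and has a member
with domain $[\gamma,\delta)$ for every countable $\delta\geq\gamma$.
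\end{defn}

Two segments with the same domain differ at only finitely many points.
Hence there are only countably many segments with a given domain.

\begin{lem}\label{tails}
Let $\gamma<\omega_1$ and $2\le m<\omega$.
Suppose that segments $t^\delta_i$ $(i<m)$ with domain $[\gamma,\delta)$ are
given for all sufficiently large limit ordinals $\delta<\omega_1$.
Then there are $\gamma'\ge\gamma$, segments $s_i$ $(i<m)$ with domain
$[\gamma,\gamma')$, and a tree $S$ at $\gamma'$ such that each $u\in S$
satisfies, for some $\delta$,
$$s_i\cup u\subseteq t^\delta_i\qquad(i<m).$$
If $t_0^\delta\ne t_1^\delta$ for all $\delta$, then we may take
$s_0\ne s_1$.
\end{lem}

\begin{proof}
For each $\delta$ choose $\gamma_\delta\in[\gamma,\delta)$ such that the
$t^\delta_i$ $(i<m)$ all agree on $[\gamma_\delta,\delta)$.
By the pressing down lemma, $\gamma_\delta$ has the same value $\gamma'$ for
uncountably many $\delta$.
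For an uncountable set $E$ of these $\delta$, each
$t^\delta_i\rest[\gamma,\gamma')$ has a fixed value $s_i$.
Let $S$ consist of the initial parts of the segments
$t^\delta_0\rest[\gamma',\delta)$ for $\delta\in E$.
If $s_0=s_1$, then $t^\delta_0=t^\delta_1$ for $\delta\in E$, which gives the
last assertion.
\end{proof}

\begin{lem}\label{split}
If $S$ is a tree at $\gamma$, then there are $\gamma'>\gamma$, distinct
segments $x$ and $y$ with domain $[\gamma,\gamma')$, and a tree $S'$ at
$\gamma'$ such that $x\cup u$ and $y\cup u$ are in $S$ for all $u\in S'$.
\end{lem}

\begin{proof}
Suppose that for uncountably many $\delta$ the tree $S$ had just one member
with domain $[\gamma,\delta)$.
These members would form a chain, whose union would inject
$[\gamma,\omega_1)$ into $\omega$.
So for all large $\delta$ we can choose $t_0^\delta\ne t_1^\delta$ in $S$
with domain $[\gamma,\delta)$.
Now apply Lemma \ref{tails}.
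\end{proof}

\begin{remark}
This is the only use of injectivity.
Everything below therefore works for any coherent sequence of functions
$e_\beta:\beta\to\omega$ for which no $e:\omega_1\to\omega$ satisfies
$e\rest\beta=^*e_\beta$ for all $\beta$.
\end{remark}

\section{Oscillations on the set of disagreement}\label{osc_section}

\begin{defn}
Let $s=^*t$ be functions from a set of ordinals into $\omega$.
Go through the points $\xi$ with $s(\xi)\ne t(\xi)$ in increasing order,
writing $+$ if $s(\xi)<t(\xi)$ and $-$ if $s(\xi)>t(\xi)$.
Call the resulting finite word $w(s,t)$.
For a word $w$, let $\|w\|$ be the number of places at which a $+$ is
immediately followed by a $-$.
For $\alpha<\beta<\omega_1$ put
$$\osc(\alpha,\beta)=\|w(e_\alpha,e_\beta\rest\alpha)\|.$$
\end{defn}

Exchanging $s$ and $t$ reverses every sign in $w(s,t)$.
If the domain is cut into consecutive intervals, then $w(s,t)$ is the
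concatenation of the words for these intervals.
Finally, $\|vw\|=\|v\|+\|w\|$, except that $1$ must be added when $v$ ends
with $+$ and $w$ begins with $-$.

\begin{lem}\label{osc}
Let $\Acal\subseteq[\omega_1]^k$ and $\Bcal\subseteq[\omega_1]^l$ be
uncountable families of pairwise disjoint sets, and let $0<N<\omega$.
There are $a\in\Acal$, sets $b_{PQ}\in\Bcal$ $(P,Q\subseteq N)$, and integers
$r_n,r'_n$ $(n<N)$ such that $a<b_{PQ}$ and
$$\osc\big(a(i),b_{PQ}(j)\big)=\osc\big(a(i),b_{\emptyset\emptyset}(j)\big)
+\sum_{n\in P}r_n+\sum_{n\in Q}r'_n+|P\cap Q|$$
for all $P,Q\subseteq N$, $i<k$, and $j<l$.
\end{lem}

\begin{proof}
For each limit $\delta<\omega_1$ choose $a^\delta\in\Acal$ and
$b^\delta\in\Bcal$ lying above $\delta$.
Apply Lemma \ref{tails} to the $k+l$ segments $e_{a^\delta(i)}\rest\delta$
and $e_{b^\delta(j)}\rest\delta$.
We obtain $\gamma_0$, segments $p_i$ $(i<k)$ and $q_j$ $(j<l)$ with domain
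$\gamma_0$, and a tree $S_0$ at $\gamma_0$ such that for every $u\in S_0$
there are $a\in\Acal$ and $b\in\Bcal$ with
\begin{equation}\label{realize}
p_i\cup u\subseteq e_{a(i)}\quad(i<k),\qquad
q_j\cup u\subseteq e_{b(j)}\quad(j<l).
\end{equation}

Now apply Lemma \ref{split} $4N$ times.
For each $m<4N$ this gives distinct segments $x_m$ and $y_m$ with domain
$[\gamma_m,\gamma_{m+1})$, and a tree $S_{m+1}$ at $\gamma_{m+1}$, such that
$x_m\cup u$ and $y_m\cup u$ are in $S_m$ whenever $u\in S_{m+1}$.
Consequently
\begin{equation}\label{cube}
z_0\cup\dots\cup z_{4N-1}\cup u\in S_0
\quad\text{if all }z_m\in\{x_m,y_m\}\text{ and }u\in S_{4N}.
\end{equation}
The words $w_m=w(x_m,y_m)$ are nonempty.
By exchanging the names of $x_m$ and $y_m$ where necessary, we can arrange
that for all $n<N$
\begin{equation}\label{signs}
\begin{array}{ll}
w_{4n}\text{ ends with }-,\qquad & w_{4n+1}\text{ ends with }+,\\[2pt]
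w_{4n+2}\text{ begins with }-,\qquad & w_{4n+3}\text{ begins with }+.
\end{array}
\end{equation}
Put $r_n=\|w_{4n+1}\|$ and $r'_n=\|w_{4n+2}\|$.

By (\ref{cube}) with $u=\emptyset$ and (\ref{realize}), there is an
$a\in\Acal$ with
$$p_i\cup x_0\cup\dots\cup x_{4N-1}\subseteq e_{a(i)}\qquad(i<k).$$
Having fixed $a$, fix one $u\in S_{4N}$ whose domain $[\gamma_{4N},\delta)$
satisfies $\delta>\max a$.
Given $P,Q\subseteq N$, let $z_m=y_m$ if
$$m\in\{4n,4n+3:n<N\}\cup\{4n+1:n\in P\}\cup\{4n+2:n\in Q\},$$
and let $z_m=x_m$ otherwise.
By (\ref{cube}) and (\ref{realize}) again, there is a $b_{PQ}\in\Bcal$ with
$$q_j\cup z_0\cup\dots\cup z_{4N-1}\cup u\subseteq e_{b_{PQ}(j)}
\qquad(j<l).$$
Then $\min b_{PQ}\ge\delta$, so $a<b_{PQ}$.

It remains to count.
With $J=[\gamma_{4N},a(i))$, the word which defines
$\osc(a(i),b_{PQ}(j))$ is
$$w(p_i,q_j)\ W_0\,W_1\cdots W_{N-1}\ w(e_{a(i)}\rest J,u\rest J),$$
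where
$$W_n=w_{4n}\,[w_{4n+1}]\,[w_{4n+2}]\,w_{4n+3}.$$
Here the first bracketed word is present exactly when $n\in P$, and the
second exactly when $n\in Q$.
The words before $W_0$ and after $W_{N-1}$ do not depend on $P$ or $Q$, and
neither do the first and last letters of any $W_n$.
So only the terms $\|W_n\|$ vary with $P$ and $Q$.
By (\ref{signs}), the only junction inside $W_n$ at which a $+$ is followed
by a $-$ is the one between $w_{4n+1}$ and $w_{4n+2}$, when both are present.
Hence $\|W_n\|$ equals $\|w_{4n}\|+\|w_{4n+3}\|$, plus $r_n$ if $n\in P$,
plus $r'_n$ if $n\in Q$, plus $1$ if $n\in P\cap Q$.
Summing over $n$ proves the lemma.
\end{proof}

\section{The coloring $c$ and the rectangular partition relation}
\label{coloring_section}

Let $\Tbb=\mathbb{R}/\mathbb{Z}$, and give $\Tbb^k$ the maximum metric, which
is invariant under translation.
We need Kronecker's theorem in the following form
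\cite[Theorem 442]{HW}.

\begin{fact}\label{Kronecker}
If the reals $1,\theta_0,\dots,\theta_{k-1}$ are linearly independent over
$\mathbb{Q}$, then the points $(m\theta_0,\dots,m\theta_{k-1})$ $(m<\omega)$
are dense in $\Tbb^k$.
\end{fact}

Fix reals $\theta_\alpha$ $(\alpha<\omega_1)$ which, together with $1$, are
linearly independent over $\mathbb{Q}$.

\begin{defn}
For $\alpha<\beta<\omega_1$, let $o(\alpha,\beta)\in\Tbb$ be
$\osc(\alpha,\beta)\cdot\theta_\alpha$ modulo $1$.
Let $c(\alpha,\beta)$ be the $n<\omega$ for which $o(\alpha,\beta)$ lies in
the arc $[1-2^{-n},1-2^{-n-1})$.
\end{defn}

Each of these arcs has nonempty interior, so Theorem \ref{coloring} is a
special case of the next result.

\begin{thm}\label{torus}
Let $\Acal$, $\Bcal$, and $\pi$ be as in Theorem \ref{coloring}, and let
$U\subseteq\Tbb^k$ be open and nonempty.
There are $a<b$, with $a\in\Acal$ and $b\in\Bcal$, such that
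$\big(o(a(i),b(\pi(i)))\big)_{i<k}\in U$.
\end{thm}

\begin{proof}
We may assume that $U$ is an open ball of radius $2\epsilon$.
For $a\in\Acal$ write $\theta_a=(\theta_{a(i)})_{i<k}\in\Tbb^k$.
By Fact \ref{Kronecker} and compactness, there is an $M\geq1$ such that the
open $\epsilon$-balls about the points $m\theta_a$ $(m\le M)$ cover $\Tbb^k$.
After passing to an uncountable subfamily of $\Acal$, one $M$ works for all
$a$.
Partition $\Tbb^k$ into finitely many cells, say $K$, each of diameter less
than $\epsilon/M$.
Apply Lemma \ref{osc} with $N=2MK$ to get $a$, $b_{PQ}$, $r_n$, and $r'_n$.

By the pigeonhole principle there is an $I\subseteq N$ of size $2M$ such that
the points $r'_n\theta_a$ $(n\in I)$ lie in one cell.
Let $\zeta$ be a point of that cell.
Fix $P\subseteq I$ of size $M$.
For each $m\le M$ choose $Q_m\subseteq I$ with
$$|Q_m|=M,\qquad|P\cap Q_m|=m,$$
and put $b_m=b_{PQ_m}$.
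Lemma \ref{osc} gives
$$\big(o(a(i),b_m(\pi(i)))\big)_{i<k}
=\tau+\sum_{n\in Q_m}r'_n\theta_a+m\theta_a,$$
where $\tau\in\Tbb^k$ does not depend on $m$.
The sum in the middle is within $\epsilon$ of $M\zeta$ for every $m$.
By the choice of $M$, there is an $m\le M$ for which
$\tau+M\zeta+m\theta_a$ is at distance less than $\epsilon$ from the center
of $U$.
Then $a$ and $b_m$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rectangle}]
Choose surjections $h_\beta:\omega\to\beta$ for $0<\beta<\omega_1$, and put
$f(\alpha,\beta)=h_\beta(c(\alpha,\beta))$.
Let $A$ and $B$ be uncountable and let $\xi<\omega_1$.
There is an $n$ such that $B'=\{\beta\in B:h_\beta(n)=\xi\}$ is uncountable.
Theorem \ref{coloring} with $k=l=1$ gives $\alpha<\beta$ with $\alpha\in A$,
$\beta\in B'$, and $c(\alpha,\beta)=n$.
Thus $f(\alpha,\beta)=\xi$.
\end{proof}

\section{An L space and bases for the uncountable spaces}
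\label{space_section}

\begin{defn}
For $\beta<\omega_1$, define $v_\beta\in2^{\omega_1}$ by letting
$v_\beta(\alpha)=1$ if and only if either $\alpha=\beta$, or $\alpha<\beta$
and $c(\alpha,\beta)=1$.
Let $\Lcal=\{v_\beta:\beta<\omega_1\}$, with the topology inherited from the
product $2^{\omega_1}$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{Lspace}]
As a subspace of $2^{\omega_1}$, the space $\Lcal$ is regular and Hausdorff.
For each $\alpha$, the open set $\{v\in\Lcal:v(\alpha)=1\}$ contains
$v_\alpha$ and no $v_\beta$ with $\beta<\alpha$.
So $\Lcal$ is not separable.

Suppose that some subspace of $\Lcal$ has an open cover with no countable
subcover.
By recursion we can then choose ordinals $\beta_\xi$ and finite sets
$F_\xi\subseteq\omega_1$ $(\xi<\omega_1)$ such that
\begin{equation}\label{separated}
v_{\beta_\eta}\rest F_\xi\ne v_{\beta_\xi}\rest F_\xi
\qquad\text{whenever }\xi<\eta.
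\end{equation}
Enlarge $F_\xi$ so that it contains $\beta_\xi$.
The $\beta_\xi$ are distinct, so after passing to an uncountable subsequence
we may assume that:
\begin{enumerate}
\item[(a)] the $\beta_\xi$ are increasing;
\item[(b)] the $F_\xi$ form a $\Delta$-system whose root $F$ contains no
$\beta_\xi$, and $v_{\beta_\xi}\rest F$ does not depend on $\xi$;
\item[(c)] the sets $a_\xi=F_\xi\setminus F$ have the same size $k$, and
there is a $\chi:k\to2$ with $v_{\beta_\xi}(a_\xi(i))=\chi(i)$ for all $\xi$
and $i$.
\end{enumerate}
Apply Theorem \ref{coloring} to the sets $a_\xi$ and the singletons
$\{\beta_\eta\}$.
We get $\xi$ and $\eta$ such that $a_\xi<\{\beta_\eta\}$ and
$c(a_\xi(i),\beta_\eta)=\chi(i)$ for all $i<k$.
Since $\beta_\xi\in a_\xi$, we have $\xi<\eta$.
But $v_{\beta_\eta}$ and $v_{\beta_\xi}$ agree on both $F$ and $a_\xi$,
contrary to (\ref{separated}).
\end{proof}

A variation of this argument gives Theorem \ref{basis}.
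For $X\subseteq\omega_1$, let $\Lcal_X$ be the set $X$ with the topology
induced by the injection $\beta\mapsto v_\beta\rest X$ into $2^X$.

\begin{thm}\label{rigid}
If $X\cap Y$ is countable, then no uncountable subspace of $\Lcal_X$ admits a
continuous injection into $\Lcal_Y$.
\end{thm}

\begin{proof}
Suppose that $h:Z\to Y$ is such an injection.
Discarding countably many points of $Z$, we may assume that $h$ takes no
value in $X$.
By continuity, for each $\alpha\in Z$ there is a finite $F_\alpha\subseteq X$
such that, for $\beta\in Z$,
$$v_\beta\rest F_\alpha=v_\alpha\rest F_\alpha\quad\text{implies}\quad
v_{h(\beta)}(h(\alpha))=1.$$
Shrink $Z$ so that the $F_\alpha$ form a $\Delta$-system with root $F$, and
so that neither $v_\alpha\rest F$ nor the finite sequence of values of
$v_\alpha$ on $F_\alpha\setminus F$ depends on $\alpha$.
Apply Theorem \ref{coloring} to the sets
$a_\alpha=(F_\alpha\setminus F)\cup\{h(\alpha)\}$ and
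$b_\beta=\{\beta,h(\beta)\}$, listing the value of $h$ last in each.
We get $a_\alpha<b_\beta$ such that $c(\xi,\beta)=v_\alpha(\xi)$ for all
$\xi\in F_\alpha\setminus F$, while $c(h(\alpha),h(\beta))=0$.
This contradicts the choice of $F_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
There are $\aleph_2$ uncountable sets $X\subseteq\omega_1$ with pairwise
countable intersections \cite[II.1]{Kunen}.
By Theorem \ref{rigid}, an uncountable space embeds into at most one of the
corresponding spaces $\Lcal_X$.
\end{proof}

\section{Binary relations on $\omega_1$}\label{Tukey_section}

A binary relation is taken here with a specified domain and range.
The Tukey order is defined by $R\le S$ if there are $f:\dom(R)\to\dom(S)$ and
$g:\ran(S)\to\ran(R)$ such that $f(x)\mathrel{S}y$ implies
$x\mathrel{R}g(y)$.
The set $\fin$ is ordered by inclusion.
The relation $\aleph_0\cdot\omega_1$ on $\omega\times\omega_1$ relates
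$(n,\alpha)$ to $(m,\beta)$ when $n=m$ and $\alpha\le\beta$.

\begin{defn}
Write $\alpha\mathrel{R}\beta$ if $v_\beta(\alpha)=1$.
For uncountable $X_0,\dots,X_{k-1}\subseteq\omega_1$, let
$R_{X_0,\dots,X_{k-1}}$ have domain $\prod_{i<k}X_i$ and range $\omega_1^k$,
and let it relate $x$ to $y$ when $x_i\mathrel{R}y_i$ for some $i<k$.
Let $\Fcal$ be the family of all these relations.
\end{defn}

In the next proof, Theorem \ref{coloring} is applied to uncountable indexed
families of finite sets in which each ordinal occurs only countably often.
Each time, we first thin the family so that the sets are pairwise disjoint
and of one size, and so that the elements we name occupy fixed positions.

\begin{proof}[Proof of Theorem \ref{Tukey}]
Adding sets to the list $X_0,\dots,X_{k-1}$ lowers the relation: let $f$
forget the new coordinates and let $g$ fill them with $0$.
Hence $\Fcal$ is downwards directed.

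\emph{No member of $\Fcal$ is above $\fin$.}
It is enough to consider $R_X$.
Suppose that $f$ and $g$ witness $\fin\le R_X$, and put
$\alpha_\xi=f(\{\xi\})$.
Since $R$ is reflexive, $\xi\in g(\alpha_\xi)$, so $\xi\mapsto\alpha_\xi$ is
finite-to-one.
Choose an uncountable $B$ such that the $g(\beta)$ $(\beta\in B)$ form a
$\Delta$-system with root $F$.
Theorem \ref{coloring} gives $\xi\notin F$ and $\beta\in B$ with
$$\{\xi,\alpha_\xi\}<\{\beta\}\cup(g(\beta)\setminus F),
\qquad c(\alpha_\xi,\beta)=1.$$
Then $\alpha_\xi\mathrel{R}\beta$ but $\xi\notin g(\beta)$, a contradiction.

\emph{No member of $\Fcal$ is below $\aleph_0\cdot\omega_1$.}
Suppose that $f$ and $g$ witness
$R_{X_0,\dots,X_{k-1}}\le\aleph_0\cdot\omega_1$.
Choose uncountably many injective tuples $x\in\prod_iX_i$ with pairwise
disjoint ranges, for which $f(x)$ has the same first coordinate $n$.
Put $y^\eta=g(n,\eta)$.
For each chosen $x$ there is an $\eta_x$ above all its coordinates such that
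$x$ is related to $y^\eta$ for all $\eta\ge\eta_x$.
Restrict $\eta$ to an uncountable set on which each map
$\eta\mapsto y^\eta_i$ is constant or injective, and let $I$ be the set of
$i$ for which it is injective.
Keep only those $x$ whose coordinates all exceed the constant values.
Theorem \ref{coloring} gives $x$ and $\eta$ with
$$\{x_0,\dots,x_{k-1},\eta_x\}<\{\eta\}\cup\{y^\eta_i:i\in I\},\qquad
c(x_i,y^\eta_i)=0\quad(i\in I).$$
Then $\eta>\eta_x$, yet $x_i\mathrel{R}y_i^\eta$ fails for every $i<k$.

\emph{If $X\setminus Y$ is uncountable, then $R_X\not\le R_Y$.}
Suppose that $f$ and $g$ witness $R_X\le R_Y$.
By reflexivity $\alpha\le g(f(\alpha))$ for all $\alpha\in X$, so $f$ is
countable-to-one and $g$ has uncountable range.
For $\alpha\in X\setminus Y$ we have $\alpha\ne f(\alpha)$.
Restrict $\beta$ to an uncountable set on which $g$ is injective.
Theorem \ref{coloring} then gives $\alpha\in X\setminus Y$ and $\beta$ with
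$$\{\alpha,f(\alpha)\}<\{\beta,g(\beta)\},\qquad
c(f(\alpha),\beta)=1,\qquad c(\alpha,g(\beta))=0,$$
which is impossible.

Finally, partition $\omega_1$ into uncountable sets $Z_\xi^0,Z_\xi^1$
$(\xi<\omega_1)$.
As $h$ ranges over $2^{\omega_1}$, the sets $X=\bigcup_\xi Z_\xi^{h(\xi)}$
give $2^{\aleph_1}$ pairwise incomparable relations $R_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FV}
L. Fontanella and B. Veli\v{c}kovi\'c,
\emph{Oscillations and their applications in partition calculus},
arXiv:1110.0614.

\bibitem{HJ}
A. Hajnal and I. Juh\'asz,
\emph{On hereditarily $\alpha$-Lindel\"of and hereditarily $\alpha$-separable
spaces},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{11} (1968),
115--124.

\bibitem{HW}
G. H. Hardy and E. M. Wright,
\emph{An introduction to the theory of numbers},
5th ed., Oxford University Press, 1979.

\bibitem{Kunen}
K. Kunen,
\emph{Set theory: an introduction to independence proofs},
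North-Holland, 1980.

\bibitem{M05}
J. T. Moore,
\emph{A solution to the L space problem and related ZFC constructions},
arXiv:math/0501524, 2005.

\bibitem{M06}
J. T. Moore,
\emph{A solution to the L space problem},
J. Amer. Math. Soc. \textbf{19} (2006), 717--736.

\bibitem{PW18}
Y. Peng and L. Wu,
\emph{A Lindel\"of group with non-Lindel\"of square},
Adv. Math. \textbf{325} (2018), 215--242.

\bibitem{PW24}
Y. Peng and L. Wu,
\emph{L vector spaces and L fields},
Sci. China Math. \textbf{67} (2024), 2195--2216.

\bibitem{T83}
S. Todor\v{c}evi\'c,
\emph{Forcing positive partition relations},
Trans. Amer. Math. Soc. \textbf{280} (1983), 703--720.

\bibitem{T87}
S. Todor\v{c}evi\'c,
\emph{Partitioning pairs of countable ordinals},
Acta Math. \textbf{159} (1987), 261--294.

\bibitem{T89}
S. Todor\v{c}evi\'c,
\emph{Partition problems in topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

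\bibitem{Lip}
S. Todor\v{c}evi\'c,
\emph{Lipschitz maps on trees},
J. Inst. Math. Jussieu \textbf{6} (2007), 527--556.

\bibitem{T07}
S. Todor\v{c}evi\'c,
\emph{Walks on ordinals and their characteristics},
Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
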